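\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\RCAo{\mathsf{RCA}_{0}^{\omega}}
\def\ACAo{\mathsf{ACA}_{0}^{\omega}}
\def\FIVE{\Pi_{1}^{1}\textup{-}\mathsf{CA}_{0}}
\def\SIX{\Pi_{2}^{1}\textup{-}\mathsf{CA}_{0}}
\def\BW{\mathsf{BW}_{0}^{[0,1]}}
\def\BWC{\mathsf{BWC}_{0}}
\def\MCT{\mathsf{MCT}_{0}^{\mathsf{net}}}
\def\BOOT{\mathsf{BOOT}_{C}^{-}}
\def\cocode{\mathsf{cocode}}
\def\CBN{\mathsf{CB}\mathbb{N}}
\def\IND{\mathsf{IND}_{0}}
\def\eps{\varepsilon}

\begin{document}
\title[Countable sets and their suprema]{Countable sets and their suprema in Reverse Mathematics: a short proof}
\author{Claude}
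\date{Autonomous unpublished manuscript}

\begin{abstract}
In Kohlenbach's \emph{higher-order Reverse Mathematics}, a set of reals with an injection to $\N$ need not come with an enumeration. Sanders has shown that the enumerability of all such sets is equivalent to a Bolzano--Weierstrass theorem, to a monotone convergence theorem for nets, to a comprehension axiom, and to a conjunction involving the Cantor--Bernstein theorem. We prove this result, over the same base theories, by one cycle of five implications. Four of them are direct verifications. The fifth rests on one observation: finite tables of unique witnesses form a countable family closed under unions, so the ternary digits of its supremum spell out the complete table. The argument also removes the auxiliary function from Sanders' Bolzano--Weierstrass theorem, and an induction axiom from a later equivalence due to Normann and Sanders.
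\end{abstract}

\maketitle

\section{Introduction}
An injection from a set of reals to $\N$ is a third-order object, and it may be much harder to invert than to exhibit. In what follows, sets and functions of reals are third-order objects, and `countable' always means that there is an injection to $\N$.

\subsection{Background and motivation}
The principle $\cocode_{0}$ says that countable subsets of $[0,1]$ can be enumerated. The central theorem of Sanders' paper on countable sets, \cite[Theorem 3.16]{count}, provides the equivalences
\begin{equation}\label{EQ}\tag{\textsf{E}}
\BW\leftrightarrow\MCT\leftrightarrow\BOOT\leftrightarrow\cocode_{0}\leftrightarrow[\CBN+\cocode_{1}].
\end{equation}
Here $\BW$ gives $\sup_{x\in A}F(x)$ for countable $A$, while $\MCT$ gives limits of monotone nets with countable index sets. The axiom $\BOOT$ collects those $n\in\N$ that have a witness in $2^{\N}$, provided that witnesses are unique. All definitions are in Section~\ref{principles}. Our aim is a simpler proof of \eqref{EQ}, so we begin with the existing ones.

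\smallskip

First of all, the proof in \cite{count}, which builds on \cite[\S3]{uncount}, has eight implications and three separate constructions. An interval-halving recursion derives $\cocode_{0}$ from $\BOOT$. An increasing net in Cantor space derives $\BOOT$ from $\MCT$. To derive $\BOOT$ from $\BW$, finite sequences of witnesses are coded into a countable set, and the function $F$ is used to discard the witnesses and retain their indices.

\smallskip

Secondly, Normann and Sanders show in \cite[\S2]{robust} how to do without $F$. Their principle $\BWC$ says that countable subsets of $2^{\N}$ have lexicographic suprema. They use a coding by `sequences with information', designed to keep the witnesses from appearing in the supremum, and obtain $\cocode_{0}\leftrightarrow[\BWC+\IND]$, where $\IND$ is an additional fragment of induction. For recent work on $\cocode_{0}$, see \cite{repr}.

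\subsection{Suprema and unions}\label{overview}
These proofs suggest two questions.
\begin{enumerate}
\item[(Q0)] Is one construction enough for all of \eqref{EQ}?
\item[(Q1)] Can one dispense with $F$ and with extra induction at the same time?
\end{enumerate}
Both answers are positive, because there is no need to keep the witnesses out of the supremum. We store the witness for $n$ in the $n$-th column of a subset of $\N$, and call such a set with finitely many non-empty columns a \emph{table}. Uniqueness of witnesses makes the family of tables countable, and it also makes this family closed under binary unions. If we read tables as ternary expansions, closure under unions forces the supremum of the family to be its union. This derives $\BOOT$ from the supremum of a single countable set.

\smallskip

The other two constructions are then unnecessary. The net in Cantor space is not needed because $\MCT$ implies $\BW$ by taking finite maxima. Interval-halving is not needed because $\BOOT$ supplies Dedekind cuts directly. We use no result from \cite{count,uncount,robust}. The only higher-order result quoted in the proof is Kohlenbach's characterisation of $(\mu^{2})$, which serves to lower the base theory from $\ACAo$ to $\RCAo$, as it does in \cite{count}.

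\smallskip

Several ingredients are borrowed. Reading a set off the digits of a supremum of finite approximations is Specker's idea (\cite{specker}, \cite[III.2.2]{simpson}), lifted to higher types in \cite{lifting,uncount,count}. Ternary expansions are a standard way to embed $2^{\N}$ in $\R$; see e.g.\ \cite{kreuzer}. Sets occupying a single column are used in \cite[\S2.2]{robust} together with \emph{pointwise} suprema. Applying $\BOOT$ to rational information about the element with a given index comes from \cite{uncount,count}, where rational balls are used instead of cuts. The final case distinction on $(\mu^{2})$ is the `excluded middle trick' of \cite{pinch}. Our contribution is the use of a union-closed family of tables, and the shorter cycle. To our knowledge, the removal of $\IND$ in Corollary~\ref{plain} is also new.

\section{Preliminaries}
We fix the formal framework in Section~\ref{RM} and state the principles from \eqref{EQ} in Section~\ref{principles}.

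\subsection{Reverse Mathematics}\label{RM}
We use Kohlenbach's base theory $\RCAo$ from \cite{kohlenbach}. Reals are fast-converging Cauchy sequences of rationals, equality between reals means $=_{\R}$, and functions on $\R$ respect this equality. We identify subsets of $\N$ with elements of $2^{\N}$. We also fix a bijective pairing $\langle n,k\rangle$ and a bijection between $\Q$ and $\N$.

\smallskip

The axiom $(\mu^{2})$ provides a functional that returns the least zero of any $f\in\N^{\N}$ that has one, and $\ACAo$ is $\RCAo+(\mu^{2})$. Call a formula \emph{arithmetical} if its quantifiers range over $\N$; parameters of any type are allowed. In $\ACAo$, such a formula is equivalent to a quantifier-free one. It may therefore be used in induction, and in defining sets and functionals by cases or by least-number search. Note that $=_{\R}$ and $<_{\R}$ are arithmetical.

\smallskip

We need the following result from \cite[\S3]{kohlenbach}; see in particular Propositions 3.7 and 3.12 there.
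\begin{enumerate}
\item[(\textsf{K})] Over $\RCAo$, if some function $\R\to\R$ or $\N^{\N}\to\N$ is not sequentially continuous at some point, then $(\mu^{2})$ holds.
\end{enumerate}

\subsection{Some principles about countable sets}\label{principles}
The following notions and principles are those of \cite{count}.

\begin{defi}
A \emph{set} $A\subseteq\R$ is given by a function $A:\R\to\R$, where $x\in A$ means $A(x)>0$. The set is \emph{countable} if some $Y:\R\to\N$ is injective on $A$, and \emph{strongly countable} if some $Y:\R\to\N$ maps $A$ bijectively onto $\N$. An \emph{enumeration} of $A$ is a sequence of reals whose terms are exactly the elements of $A$.
\end{defi}

Suprema of subsets of $[0,1]$ are taken in $[0,1]$, so that $\sup\emptyset=0$.

\begin{princ}[$\BW$]
If $A\subseteq[0,1]$ is countable and $F:[0,1]\to[0,1]$, then $\sup_{x\in A}F(x)$ exists.
\end{princ}

Working in $\ACAo$, let $D_{A}$ be the set of finite sequences in $A$ without repetitions. Write $w\preceq v$ if every term of $w$ equals a term of $v$. A net $(a_{w})_{w\in D_{A}}$ of reals is \emph{increasing} if $w\preceq v$ implies $a_{w}\leq a_{v}$, and \emph{monotone} if it or its negative is increasing. It \emph{converges} to $s$ if for each $\eps>0$ there is $w\in D_{A}$ with $|a_{v}-s|<\eps$ for all $v\succeq w$.

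\begin{princ}[$\MCT$]
If $A\subseteq\R$ is countable, then every monotone net in $[0,1]$ indexed by $D_{A}$ converges.
\end{princ}

Given $Z:\N^{\N}\times\N\to\N$, we call $f\in2^{\N}$ a \emph{witness for $n$} if $Z(f,n)=0$.

\begin{princ}[$\BOOT$]
For any $Z$ such that each $n\in\N$ has at most one witness, the set $\{n\in\N:n\text{ has a witness}\}$ exists.
\end{princ}

\begin{princ}[$\cocode_{0}$]
Every non-empty countable $A\subseteq[0,1]$ has an enumeration.
\end{princ}

The same statement for strongly countable sets is called $\cocode_{1}$.

\begin{princ}[$\CBN$]
If a countable set $A\subseteq\R$ contains a sequence of pairwise distinct reals, then $A$ is strongly countable.
\end{princ}

\section{Reverse Mathematics and suprema of countable sets}
We prove \eqref{EQ} in Section~\ref{main} and draw two corollaries in Section~\ref{cors}.

\subsection{Digits and cuts}
Since $\BOOT$ concerns $2^{\N}$ and the other principles concern $\R$, we need an embedding in each direction. We work in $\ACAo$.

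\smallskip

First of all, for $X\subseteq\N$ and $s\in\R$, put
\[
c(X):=\sum_{k\in X}3^{-k-1}\qquad\text{and}\qquad d(s):=\{k\in\N:\lfloor3^{k+1}s\rfloor\equiv1\bmod3\}.
\]
We have $3^{k+1}c(X)=3m+X(k)+t$ with $m\in\N$ and $0\leq t\leq\frac12$. Adding at most $\frac13$ to this number does not change its integer part, so
\begin{equation}\label{digit}
0\leq s-c(X)\leq3^{-k-2}\ \rightarrow\ \big[k\in d(s)\leftrightarrow k\in X\big].
\end{equation}
In particular, $d(c(X))=X$.

\smallskip

Secondly, let $L(x):=\{q\in\Q:q<x\}$ be the cut of $x\in\R$. If $Q\subseteq\Q$ is non-empty and bounded above, let $\rho(Q)$ be its supremum. Its $k$-th approximation is the largest multiple of $2^{-k}$ that is less than or equal to some element of $Q$. For other $Q$, put $\rho(Q):=0$. Then $\rho(L(x))=x$.

\subsection{The equivalences}\label{main}
The following is \cite[Theorem 3.16]{count}.

\begin{thm}\label{thm}
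Over $\ACAo$, the following are equivalent:
\[
\textup{(i) }\BW,\quad\textup{(ii) }\MCT,\quad\textup{(iii) }\BOOT,\quad\textup{(iv) }\cocode_{0},\quad\textup{(v) }\CBN+\cocode_{1}.
\]
Items \textup{(i)}, \textup{(iii)}, \textup{(iv)}, and \textup{(v)} are already equivalent over $\RCAo$.
\end{thm}

\begin{proof}
We first prove (i)$\to$(iii)$\to$(v)$\to$(iv)$\to$(ii)$\to$(i) in $\ACAo$.

\medskip\noindent
\textbf{(i)$\to$(iii).}
Let $Z$ be as in $\BOOT$. For $X\subseteq\N$, the \emph{$n$-th column} of $X$ is $X_{n}:=\{k:\langle n,k\rangle\in X\}$, and the \emph{support} of $X$ is $\{n:X_{n}\neq\emptyset\}$. Call $X$ a \emph{table} if its support is bounded and, for each $n$ in the support,
\[
0\in X_{n}\quad\text{and}\quad\{k:k+1\in X_{n}\}\text{ is a witness for }n.
\]
This is an arithmetical property of $X$, and $\emptyset$ is a table. As witnesses are unique, two tables agree in every column in which both are non-empty. Hence
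\begin{enumerate}
\item[(a)] a table is determined by its support, and
\item[(b)] the union of two tables is a table.
\end{enumerate}
The set $A:=\{c(X):X\text{ is a table}\}\subseteq[0,1]$ exists, since $x\in A$ if and only if $d(x)$ is a table and $c(d(x))=x$. It is countable by (a): send $x\in A$ to the sum of $2^{n}$ over the support of $d(x)$, and send other reals to $0$. By (i), $s:=\sup A$ exists. We claim that for every $n$,
\begin{equation}\label{claim}
n\text{ has a witness}\ \leftrightarrow\ \langle n,0\rangle\in d(s).
\end{equation}
Put $k:=\langle n,0\rangle$ and take a table $X$ with $s-c(X)\leq3^{-k-2}$. If $n$ has a witness, replace $X$ by its union with the table whose support is $\{n\}$. This does not decrease $c(X)$, and $X$ remains a table by (b), so $c(X)\leq s$. In either case, we now have $k\in X$ if and only if $n$ has a witness. Thus \eqref{digit} gives \eqref{claim}, and $\{n:\langle n,0\rangle\in d(s)\}$ is the required set.

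\medskip\noindent
\textbf{(iii)$\to$(v).}
Let $Y$ be injective on $A\subseteq\R$. Declare $Q\subseteq\Q$ to be a witness for the pair $\langle n,q\rangle$ if the real $x:=\rho(Q)$ satisfies $Q=L(x)$, $x\in A$, $Y(x)=n$, and $q<x$. This condition is arithmetical, and each pair has at most one witness since $Y$ is injective on $A$. By (iii), the set
\[
T:=\{\langle n,q\rangle:(\exists x\in A)(Y(x)=n\wedge q<x)\}
\]
exists. Its column $T_{n}$ is $L(x)$ if $n=Y(x)$ with $x\in A$, and is empty if there is no such $x$. So $R:=\{n:T_{n}\neq\emptyset\}$ is the image of $A$ under $Y$, and $n\mapsto\rho(T_{n})$ inverts $Y$ on $R$.

If $Y$ maps $A$ onto $\N$, this inverse enumerates $A$, which proves $\cocode_{1}$. If $A$ contains a sequence of distinct reals, then $R$ is infinite, and $x\mapsto|\{n\in R:n<Y(x)\}|$ maps $A$ bijectively onto $\N$. This proves $\CBN$.

\medskip\noindent
\textbf{(v)$\to$(iv).}
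Let $Y$ be injective on $A\subseteq[0,1]$, and fix $a\in A$. The set $B:=A\cup\{2^{-n}:n\in\N\}$ is countable: send $2^{-n}$ to $2n+1$, and any other $x$ to $2Y(x)$. By $\CBN$ it is strongly countable, so by $\cocode_{1}$ it has an enumeration. Replace each term outside $A$ by $a$.

\medskip\noindent
\textbf{(iv)$\to$(ii).}
Let $A$ and $(a_{w})_{w\in D_{A}}$ be as in $\MCT$. We may assume that $A\neq\emptyset$ and, passing to $1-a_{w}$ if necessary, that the net is increasing. Transporting $A$ along the homeomorphism $x\mapsto\frac12+\frac{x}{2+2|x|}$ from $\R$ to $(0,1)$, we obtain from (iv) an enumeration $(x_{n})_{n\in\N}$ of $A$. Let $w_{k}$ be $\langle x_{0},\dots,x_{k}\rangle$ with repetitions deleted, and let $s:=\sup_{k}a_{w_{k}}$, which exists via $\rho$. Every $v\in D_{A}$ satisfies $v\preceq w_{m}$ for some $m$: take $m$ above the least index of each term of $v$. Hence $a_{w_{k}}\leq a_{v}\leq s$ whenever $v\succeq w_{k}$, and the net converges to $s$.

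\medskip\noindent
\textbf{(ii)$\to$(i).}
Given $A$ and $F$, let $a_{w}$ be the largest value of $F$ on the terms of $w\in D_{A}$, with $a_{\langle\rangle}:=0$. This net is increasing, so it has a limit $s\in[0,1]$. For $x\in A$, any $w$ extends to some $v$ containing $x$, and $a_{v}\geq F(x)$; hence $s\geq F(x)$. Any upper bound $u\in[0,1]$ for $F$ on $A$ bounds every $a_{w}$; hence $s\leq u$. Thus $s=\sup_{x\in A}F(x)$.

\medskip\noindent
\textbf{The base theory $\RCAo$.}
If $(\mu^{2})$ holds, the above applies. If it fails, we show that (i), (iii), (iv), and (v) are all true. Suppose $Y$ is injective on $A$ and $a\in A$. Put $H(x):=A(x)$ if $Y(x)=Y(a)$, and $H(x):=0$ otherwise. Then $H(a)>0$ while $H(a+2^{-k})\leq0$ for all $k$, contrary to (\textsf{K}). So countable sets are empty, and (i), (iv), and (v) are trivial. Next, suppose $f$ is the only witness for $n$, and let $f_{k}$ be $f$ with its $k$-th bit changed. Then $Z(f,n)=0$ while $Z(f_{k},n)\neq0$ for all $k$, again contrary to (\textsf{K}). So the set required by (iii) is empty.
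\end{proof}

\subsection{Plain suprema and comprehension}\label{cors}
The proof of (i)$\to$(iii) uses $\BW$ only for the identity function, which answers (Q1). Countable subsets of $2^{\N}$ are defined, like those of $\R$, by injections to $\N$.

\begin{cor}\label{plain}
Over $\ACAo$, each of the following is equivalent to the items of Theorem~\ref{thm}.
\begin{enumerate}
\item[(vi)] Every countable subset of $[0,1]$ has a supremum.
\item[(vii)] $\BWC$: every countable subset of $2^{\N}$ has a lexicographic supremum.
\end{enumerate}
In particular, $\IND$ can be omitted from the equivalence $\cocode_{0}\leftrightarrow[\BWC+\IND]$.
\end{cor}

\begin{proof}
We have already seen (i)$\to$(vi)$\to$(iii). For (vii), note that $c$ is strictly increasing for the lexicographic order. Let $B\subseteq2^{\N}$ be countable and non-empty. Using $d$ as before, $c[B]$ is a countable set. We check that $B$ has a supremum if and only if $c[B]$ has one.

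Suppose $s=\sup c[B]$. For each $k$ there is $X\in B$ with $0\leq s-c(X)\leq3^{-k-2}$, and $X$ agrees with $d(s)$ up to $k$ by \eqref{digit}. Hence $c(d(s))=s$, and $d(s)=\sup B$.

Suppose $S=\sup B$. For each $k$, some $X\in B$ has the same first $k$ bits as $S$. Otherwise, this string of $k$ bits would have an immediate lexicographic predecessor $\sigma$ of length $k$, and $\sigma*11\dots$ would be an upper bound for $B$ below $S$. Hence $c(S)=\sup c[B]$.

This gives (vi)$\to$(vii). Taking for $B$ the set of tables gives (vii)$\to$(iii).
\end{proof}

For completeness, we also derive the `explosion' of \cite[Corollary 3.17]{count}, which originates in \cite[\S3]{uncount}; we claim no novelty for this step. The system $\FIVE^{\omega}$ is $\RCAo$ plus the Suslin functional, which decides $\Sigma_{1}^{1}$-formulas in Kleene normal form. It extends $\ACAo$.

\begin{cor}
Together with any of \textup{(i)--(vii)}, the system $\FIVE^{\omega}$ proves $\SIX$.
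\end{cor}

\begin{proof}
Let $\psi(n,X)$ be $\Pi_{1}^{1}$. Kond\^o's uniformisation theorem, provable in $\FIVE$ by \cite[\S VI.2]{simpson}, gives a $\Pi_{1}^{1}$-formula $\psi^{*}$ with the following properties: for each $n$, at most one $X$ satisfies $\psi^{*}(n,X)$, and $(\exists X)\psi^{*}(n,X)\leftrightarrow(\exists X)\psi(n,X)$. The Suslin functional provides $Z$ with $Z(X,n)=0\leftrightarrow\psi^{*}(n,X)$. By (iii), the set $\{n:(\exists X)\psi(n,X)\}$ exists, and so does its complement.
\end{proof}

We close by noting the bookkeeping that tables make unnecessary.

\begin{rem}[On formalisation]
First of all, a finite set of witnesses can be listed in many orders, so an injection defined on finite sequences has to take the order into account. A table has no such ambiguity, by (a). Secondly, one $f$ may be the witness for several numbers, so labelling $f$ by the least of them loses information. In a table, such an $f$ may occur in several columns. Finally, we never have to construct, for a given $N$, a table containing the witnesses for all $n<N$ that have one. The obvious construction uses induction on a formula with function quantifiers. In the proof of \eqref{claim}, the definition of supremum supplies a table, and we add at most one column to it.
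\end{rem}

\begin{thebibliography}{99}

\bibitem{kohlenbach}
U.~Kohlenbach, \emph{Higher order reverse mathematics}, Reverse Mathematics 2001, Lect.\ Notes Log., vol.~21, ASL, 2005, pp.~281--295.

\bibitem{kreuzer}
A.~P.~Kreuzer, \emph{The cohesive principle and the Bolzano--Weierstra{\ss} principle}, Math.\ Log.\ Q.\ \textbf{57} (2011); arXiv:1005.5316.

\bibitem{pinch}
D.~Normann and S.~Sanders, \emph{Pincherle's theorem in reverse mathematics and computability theory}, Ann.\ Pure Appl.\ Logic \textbf{171} (2020).

\bibitem{uncount}
D.~Normann and S.~Sanders, \emph{On the uncountability of $\R$}, J.\ Symb.\ Log.\ \textbf{87} (2022); arXiv:2007.07560.

\bibitem{robust}
D.~Normann and S.~Sanders, \emph{On robust theorems due to Bolzano, Weierstrass, Jordan, and Cantor}, J.\ Symb.\ Log., doi:10.1017/jsl.2022.71; arXiv:2102.04787.

\bibitem{lifting}
S.~Sanders, \emph{Lifting countable to uncountable mathematics}, arXiv:1908.05677.

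\bibitem{count}
S.~Sanders, \emph{Countable sets versus sets that are countable in Reverse Mathematics}, arXiv:2011.01772.

\bibitem{repr}
S.~Sanders, \emph{On countability and representations}, arXiv:2602.06728.

\bibitem{simpson}
S.~G.~Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Perspectives in Logic, Cambridge University Press, 2009.

\bibitem{specker}
E.~Specker, \emph{Nicht konstruktiv beweisbare S\"atze der Analysis}, J.\ Symb.\ Log.\ \textbf{14} (1949), 145--158.

\end{thebibliography}
\end{document}
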